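# Sharp comparison of the Tsallis statistics employing the conventional expectation value with the Boltzmann–Gibbs statistics at the same equilibrium temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compared the canonical ensemble of the Tsallis statistics, with the linear average and entropic parameter $q<1$, with the Boltzmann–Gibbs (BG) ensemble at the same equilibrium temperature $T$. For $N$ quantum harmonic oscillators with arbitrary frequencies, we determined the best constant $K$ in the bound $0<U-U_{\rm BG}\le KT$ on the total energy, as a function of $\varepsilon=q/(1-q)-N>0$. The constant equals one for $\varepsilon\ge1$ and behaves as $\frac12\ln(1/\varepsilon)$ for small $\varepsilon$. Bounds valid at every temperature were also proved for the Rényi entropy, the heat capacity, and the variance of the energy. The thermodynamic limit was obtained for general systems as a concave envelope. For identical oscillators, the two statistics are thermodynamically equivalent if and only if $\varepsilon$ is not exponentially small in $N$. For $\varepsilon=e^{-\gamma N}$, a phase transition occurs, and the heat capacity jumps from the Einstein value to the classical value.

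## 1. Introduction

The Tsallis statistics describes power-law-like distributions by means of an entropic parameter $q$ [1]. Its versions differ in the choice of the expectation value [2]. The version with the linear average is called the Tsallis-1 statistics, and its distribution has a power-law tail for $q<1$.

The equilibrium temperature, or physical temperature, is the temperature shared by subsystems in equilibrium [3]. In the microcanonical ensemble, its use restores the BG thermodynamics [4]. It is natural to ask how far this remains true in the canonical ensemble.

Harmonic oscillators are the basic test case. Their thermodynamic quantities are expressed by the Barnes zeta function [5], and related distributions have been applied to particle multiplicities [6]. Ishihara [7] formulated the Tsallis-1 statistics with the equilibrium temperature and solved the self-consistent equation numerically for identical oscillators with $N\le20$ and $0.96\le q\le0.98$. The energy, the Rényi entropy, and the heat capacity were found to depend only weakly on $q$, whereas the distribution depends on $q$ visibly. An equivalence with the BG thermodynamics was suggested there.

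Analytic comparisons exist in special regimes. Parvan [8] and Parvan and Biró [9] treated $1/(q-1)$ as an extensive variable. Reference [9] solved the classical ideal gas and concluded that the BG relations are recovered in the thermodynamic limit. Oscillators with the escort average were treated classically and at high temperature [10]. Equivalence was argued for spin chains, mainly at $q=2$ [11], and generalized ensembles have been compared with the microcanonical ensemble [12,13]. To our knowledge, no bound on the deviation has been given for quantum oscillators at finite $N$ and arbitrary temperature.

In this paper, we prove such bounds for all frequencies and over the entire allowed range $N/(N+1)<q<1$. In particular,
$$
0<U-U_{\rm BG}\le T,\qquad -1<C-C_{\rm BG}<3\qquad\text{for}\quad q\ge\frac{N+1}{N+2}.
$$
Here $U$ and $C$ are the total energy and the total heat capacity, so the deviations do not grow with $N$. The constant in the energy bound is optimal, and we also find the optimal constant in the remaining range of $q$. We then determine when the equivalence holds in the thermodynamic limit and what replaces it when it fails.

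Section 2 represents the thermodynamic quantities by a distribution of the inverse temperature. Section 3 derives the bounds for oscillators. Section 4 treats the thermodynamic limit, and Section 5 contains the discussion and conclusions. Auxiliary inequalities are derived in Appendix A.

## 2. Thermodynamic quantities represented by a distribution of the inverse temperature

### 2.1. The probability and the self-consistent equation

We set $k_{\rm B}=1$ and write $T$ for the equilibrium temperature. The energy levels $E_i$ are measured from the ground state. For $0<q<1$, we define
$$
s=\frac q{1-q},\qquad \zeta(s,x)=\sum_i(x+E_i)^{-s},\qquad Z(\beta)=\sum_ie^{-\beta E_i}.
$$
We call $q$ allowed when $\zeta(s,x)$ converges for $x>0$. The subscript BG denotes a quantity calculated from $Z(1/T)$. The Rényi and Tsallis entropies are
$$
S_{\rm R}=\frac{\ln\sum_ip_i^q}{1-q},\qquad S_q=\frac{e^{(1-q)S_{\rm R}}-1}{1-q}.\tag{1}
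$$

The probability obtained in Ref. [7] can be written as
$$
p_i=\frac{sT\,(x+E_i)^{-s-1}}{\zeta(s,x)},\qquad x=sT-U>0.\tag{2}
$$
The relation $\sum_ip_i(x+E_i)=sT$ holds identically. The energy constraint is therefore equivalent to the normalization. This condition and the entropy take the form
$$
sT\,\zeta(s+1,x)=\zeta(s,x),\qquad S_{\rm R}=s\ln(sT)+\ln\zeta(s,x).\tag{3}
$$

### 2.2. Uniqueness of the solution and the expression of the heat capacity

We use the integral representation known as the Hilhorst formula [14], which also underlies superstatistics [15]:
$$
I(x)\equiv\Gamma(s)\zeta(s,x)=\int_0^\infty\beta^{s-1}e^{-x\beta}Z(\beta)\,d\beta.\tag{4}
$$
The self-consistent equation becomes $-I'(x)/I(x)=1/T$. The function $\ln I$ is strictly convex. The ratio $-I'/I=s\zeta(s+1,x)/\zeta(s,x)$ is at most $s/x$. It is asymptotic to $s/x$ as $x\to0$, where the ground level dominates. Hence there is exactly one solution $x$ for every $T>0$, and
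$$
\Phi\equiv S_{\rm R}-\frac UT=\kappa(s)+s\ln T+\min_{x>0}\Big[\frac xT+\ln I(x)\Big],\qquad
\kappa(s)\equiv s\ln s-s-\ln\Gamma(s).\tag{5}
$$

At this solution, we introduce a probability density for $t=\beta T$:
$$
\rho(t)\propto t^{s-1}e^{-xt/T}Z(t/T),\qquad t>0.\tag{6}
$$
Angle brackets denote the average over $\rho$. The self-consistent equation states that $\langle t\rangle=1$. We write $v=\langle(t-1)^2\rangle$.

The derivatives of $\ln I$ are, up to sign, the cumulants of $\beta$. Differentiating $1/T=-(\ln I)'$ gives $dT/dx=v$, and we also have $v=T^2(\ln I)''$. It follows that
$$
C=\frac{dU}{dT}=s-\frac1v,\qquad T\frac{dv}{dx}=2v^2-\langle(t-1)^3\rangle.\tag{7}
$$
In particular, $C<q/(1-q)$ for every spectrum.

## 3. Bounds for the system composed of harmonic oscillators

### 3.1. The distribution of the inverse temperature

The energy is $E=\sum_{j=1}^Na_jn_j$, where $a_j>0$ and $n_j=0,1,2,\dots$. The function $\zeta$ is now the Barnes zeta function, and $q$ is allowed exactly when
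$$
\varepsilon\equiv s-N>0.
$$
The condition $\varepsilon\ge1$ means $q\ge(N+1)/(N+2)$.

We define
$$
h(y)=1-\frac{(y/2)^2}{\sinh^2(y/2)},\qquad \Lambda(t)=\sum_{j=1}^Nh\Big(\frac{a_jt}T\Big),
$$
$$
\lambda=\Lambda(1)=N-C_{\rm BG},\qquad \Delta=\frac{U-U_{\rm BG}}T.
$$
The product $1-h(y)=\prod_{n\ge1}[1+y^2/(2\pi n)^2]^{-2}$ is strictly decreasing and strictly log-convex in $y^2$. Thus $\Lambda$ increases strictly from $0$ to $N$ and is strictly concave in $t^2$. Consequently $h(y)/y^2$ and $\Lambda(t)/t^2$ are strictly decreasing, and $\lambda\le\sum_ja_j^2/(12T^2)$.

We rewrite Eq. (6) as
$$
\rho(t)\propto t^{\varepsilon-1}e^{-W(t)},\qquad e^{-W(t)}=e^{-x(t-1)/T}\,t^N\,\frac{Z(t/T)}{Z(1/T)}.\tag{8}
$$
Differentiation gives
$$
W(1)=0,\qquad W'(1)=\varepsilon-\Delta,\qquad t^2W''(t)=\Lambda(t).\tag{9}
$$
The function $W'$ is bounded and tends to $x/T>0$ at infinity. It is strictly concave, so
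$$
W'(t)<\varepsilon-\Delta+\lambda(t-1)\qquad(t\ne1).\tag{10}
$$
Integration by parts gives
$$
\langle fH\rangle=\langle tf'\rangle,\qquad H(t)\equiv tW'(t)-\varepsilon.\tag{11}
$$
The boundary terms vanish for $f=1,t,H$, and also for $f=1/t$ when $\varepsilon>1$.

A comparison with the gamma distribution, given in Appendix A.1, yields
$$
\varepsilon<\frac1v<s,\qquad \langle(t-1)^3\rangle<2v^2,\qquad \Big\langle\frac1t\Big\rangle>\frac1{1-v},\tag{12}
$$
where the last inequality is for $\varepsilon>1$.

### 3.2. The energy

We introduce
$$
F(m)=\int_0^\infty z^{\varepsilon-1}e^{mz-z^2/2}\,dz,\qquad K(\varepsilon)=\sup_{m\in\mathbb R}\,(\ln F)''(m).\tag{13}
$$
Thus $K(\varepsilon)$ is the supremum of the variances of the densities $z^{\varepsilon-1}e^{mz-z^2/2}/F(m)$.

**Result 1.** For all $N$, $a_j$, $T$, and allowed $q$,
$$
0<U-U_{\rm BG}\le T\min\Big\{K(\varepsilon),\ \frac{N-C_{\rm BG}}\varepsilon\Big\}.\tag{14}
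$$
The constant $K(\varepsilon)$ is optimal. At each fixed $\varepsilon>0$,
$$
\sup_{N,\,a_j,\,T}\frac{U-U_{\rm BG}}T=K(\varepsilon).\tag{15}
$$
Its values satisfy
$$
K(\varepsilon)=1\quad(\varepsilon\ge1),\qquad
1<K(\varepsilon)\le1+\Big(2+\sqrt{\tfrac12\ln\tfrac1\varepsilon}\Big)^2\quad(\varepsilon<1),\tag{16}
$$
and $K(\varepsilon)\sim\frac12\ln(1/\varepsilon)$ as $\varepsilon\to0$.

The values of $K$ are derived in Appendix A.2. We prove Eqs. (14) and (15) here.

First, $H$ is strictly convex because $H''=\Lambda'/t>0$. Equation (11) and Jensen's inequality give $0=\langle H\rangle>H(1)=-\Delta$, so $\Delta>0$. Multiplying Eq. (10) by $t$ and averaging gives $\varepsilon<\varepsilon-\Delta+\lambda v$. With Eq. (12), we obtain $\Delta<\lambda v<\lambda/\varepsilon$.

Second, we consider the densities
$$
\rho_\ell(t)\propto t^{\varepsilon-1}\exp\Big[-(\varepsilon-\Delta)t-\frac\ell2(t-1)^2\Big],\qquad\ell>0.
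$$
By Eq. (10), the ratio $\rho_\lambda/\rho$ is strictly decreasing. The mean of $\rho_\lambda$ is therefore less than one. As $\ell\to0$, the mean of $\rho_\ell$ tends to $\varepsilon/(\varepsilon-\Delta)>1$ if $\Delta<\varepsilon$. If $\Delta\ge\varepsilon$, the mean tends to infinity, because the normalization integral diverges while its part on any bounded interval stays bounded. By continuity, some $\ell\in(0,\lambda)$ gives mean one.

For this $\ell$, let $v_\ell$ be the variance of $\rho_\ell$. Integration by parts gives
$$
\varepsilon=\int_0^\infty t\,[\varepsilon-\Delta+\ell(t-1)]\,\rho_\ell(t)\,dt=\varepsilon-\Delta+\ell v_\ell .
$$
Hence $\Delta$ equals the variance of $z=\sqrt\ell\,t$. The density of $z$ belongs to the family in Eq. (13), so $\Delta\le K(\varepsilon)$.

Finally, we prove the optimality. Fix $m$ and put $\sqrt\ell=(\ln F)'(m)$. The variable $t=z/\sqrt\ell$ has mean one and a density proportional to $t^{\varepsilon-1}e^{-\alpha_*t-\ell(t-1)^2/2}$ for some real $\alpha_*$. The same integration by parts gives $\varepsilon-\alpha_*=(\ln F)''(m)$.

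Take $N$ oscillators with $a_j/T=\sqrt{12\ell/N}$ and $s=N+\varepsilon$. As $N\to\infty$, $\Lambda(t)$ increases to $\ell t^2$. The convex function $B_N(t)=W(t)-W'(1)(t-1)$ then increases to $\ell(t-1)^2/2$, and its slope at infinity diverges.

Let $M_N(\alpha)$ be the mean of the density proportional to $t^{\varepsilon-1}e^{-\alpha t-B_N(t)}$. For each real $\alpha$, it is defined for large $N$ and converges by dominated convergence. The functions $M_N$ and their limit are strictly decreasing in $\alpha$, and the limit equals one at $\alpha_*$. The root $W'(1)=\varepsilon-\Delta$ of $M_N(\alpha)=1$ therefore tends to $\alpha_*$. Thus $\Delta\to(\ln F)''(m)$, which proves Eq. (15).

### 3.3. The Rényi entropy

**Result 2.** For all $N$, $a_j$, $T$, and allowed $q$,
$$
\Delta<S_{\rm R}-S_{\rm BG}<\Delta+\kappa(s)-\kappa(\varepsilon).\tag{17}
$$
The upper bound is attained in the limit $T\to\infty$.

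Equations (5) and (8) give
$$
S_{\rm R}-S_{\rm BG}-\Delta=\kappa(s)+\ln J,\qquad J=\int_0^\infty t^{\varepsilon-1}e^{-W(t)}\,dt.\tag{18}
$$
Let $g_k(t)=e^{\kappa(k)}t^{k-1}e^{-k(t-1)}$ be the gamma density with mean one and variance $1/k$. The quantity $e^{\kappa(s)}J$ is the average over $g_s$ of $e^{(s-x/T)(t-1)}Z(t/T)/Z(1/T)$. This function is strictly convex and equals one at $t=1$. Jensen's inequality gives the lower bound.

For the upper bound, we use $\langle e^{-\Delta(t-1)}\rangle\ge1$ and $W(t)>(\varepsilon-\Delta)(t-1)$ for $t\ne1$:
$$
J\le\int_0^\infty t^{\varepsilon-1}e^{-W(t)-\Delta(t-1)}dt<\int_0^\infty t^{\varepsilon-1}e^{-\varepsilon(t-1)}dt=e^{-\kappa(\varepsilon)}.
$$
As $T\to\infty$, we have $\Delta\to0$ and $W(t)\to\varepsilon(t-1)$. Fatou's lemma then gives $J\to e^{-\kappa(\varepsilon)}$. This limit is the classical value, known from Refs. [9,10].

Stirling's bounds give $\kappa(s)-\kappa(\varepsilon)\le\frac12\ln(s/\varepsilon)+1/(12\varepsilon)$. For $\varepsilon<1$, we use instead $\kappa(s)\le\frac12\ln s$ and $\Gamma(\varepsilon)\le1/\varepsilon$. With $\ln^+=\max(\ln,0)$, we obtain in all cases
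$$
0<S_{\rm R}-S_{\rm BG}<K(\varepsilon)+\tfrac12\ln(N+1)+\ln^+(1/\varepsilon)+1.\tag{19}
$$
Bounds on the Tsallis entropy follow from Eq. (1).

### 3.4. The heat capacity

**Result 3.** For all $N$, $a_j$, and allowed $q$, the heat capacity increases strictly with $T$ and satisfies $0<C<N$. Moreover,
$$
-\frac\lambda{\varepsilon+\lambda}<C-C_{\rm BG}<
\begin{cases}3&(\varepsilon\ge1),\\[2pt] \max\{300,\ 16\ln(1/\varepsilon)\}&(\varepsilon<1).\end{cases}\tag{20}
$$

The first statement follows from Eqs. (7) and (12). For Eq. (20), we note that $C-C_{\rm BG}=\varepsilon+\lambda-1/v$.

Equation (11) gives $\langle(t-1)H\rangle=1$ and $\langle H^2\rangle=\langle tH'\rangle=\varepsilon+\langle\Lambda\rangle$. Concavity in $t^2$ gives $\langle\Lambda\rangle\le\Lambda(\sqrt{1+v})\le(1+v)\lambda$. The Cauchy–Schwarz inequality then yields $1/v\le\varepsilon+\lambda+\lambda v$, that is, $C-C_{\rm BG}\ge-\lambda v$. If $C<C_{\rm BG}$, then $v<1/(\varepsilon+\lambda)$. This proves the lower bound.

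For the upper bound, we use the Brascamp–Lieb inequality [16]: if a probability density $e^{-V}$ on an interval has $V''>0$, its variance is at most the mean of $1/V''$. We also use the inequality
$$
\Big\langle\frac{t^2}{c+\Lambda(t)}\Big\rangle<\frac{1+2v}{c+\lambda}\qquad(c\ge0),\tag{21}
$$
which is derived in Appendix A.3. For $\rho$, we have $t^2V''=\varepsilon-1+\Lambda(t)$. When $\varepsilon\ge1$, the two inequalities give $v(\varepsilon-1+\lambda)<1+2v$, which is $C-C_{\rm BG}<3$. The case $\varepsilon<1$ is treated in Appendix A.4.

### 3.5. The width of the probability distribution

**Result 4.** The variance of the energy under $p_i$ is infinite for $\varepsilon\le1$. For $\varepsilon>1$,
$$
\frac{sC}{s-C-1}<\frac{{\rm Var}(E)}{T^2}<\frac{sN}{s-N-1}.\tag{22}
$$

Equations (2) and (4) give $\sum_ip_i(x+E_i)^2=s(s-1)T^2\langle1/t\rangle$. Therefore
$$
{\rm Var}(E)=sT^2\big[(s-1)\langle1/t\rangle-s\big],
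$$
which is finite exactly when $\varepsilon>1$. The lower bound follows from Eq. (12) and $1/v=s-C$. Equation (11) with $f=1/t$ and Eq. (10) give $(\varepsilon-1)\langle1/t\rangle=\langle W'\rangle<\varepsilon$, which yields the upper bound.

## 4. Equivalence and its breakdown in the thermodynamic limit

### 4.1. General systems

We consider any sequence of systems of size $N$ with allowed parameters $q_N$. As in Refs. [8,9], $s_N$ is extensive. We assume that
$$
\frac{s_N}N\to\sigma\in(0,\infty),\qquad \frac1N\ln Z_N(\beta)\to\psi(\beta)<\infty\quad(\beta>0).\tag{23}
$$
We also assume that
$$
\gamma=\lim_{\delta\to0}\ \limsup_{N\to\infty}\frac1N\ln\int_0^\delta\beta^{s_N-1}Z_N(\beta)\,d\beta\tag{24}
$$
lies in $[-\infty,\infty)$ and is unchanged when $\limsup$ is replaced by $\liminf$. If the number of states is at most exponential in $N$, this holds with $\gamma=-\infty$.

We define $\phi(\beta)=\sigma\ln\beta+\psi(\beta)$ for $\beta>0$ and $\phi(0)=\gamma$. Let $\hat\phi$ be the least concave majorant of $\phi$ on $[0,\infty)$.

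**Result 5.** The function $\hat\phi$ is differentiable on $(0,\infty)$. With $b=1/T$,
$$
\frac\Phi N\to\psi(b)+\hat\phi(b)-\phi(b),\qquad \frac UN\to\sigma T-\hat\phi'(b).\tag{25}
$$

We first show that, for $\xi>0$,
$$
\frac1N\ln I_N(N\xi)\to L(\xi)\equiv\max_{\beta\ge0}\,[\phi(\beta)-\xi\beta].\tag{26}
$$
We split the integral (4) into three parts.

- On $(0,\delta)$, the factor $e^{-N\xi\beta}$ lies between $e^{-N\xi\delta}$ and $1$. The exponential rate of this part tends to $\gamma$ as $\delta\to0$.
- On $[\delta,R]$, the convex functions $N^{-1}\ln Z_N$ converge uniformly. The rate is the maximum of $\phi(\beta)-\xi\beta$ on this interval.
- On $(R,\infty)$, we have $Z_N(\beta)\le Z_N(1)$ and $\beta^{s_N-1}\le e^{N\xi\beta/2}$ for large $R$. The rate tends to $-\infty$ as $R\to\infty$.

The second argument also gives $\limsup_{\beta\to0}\phi(\beta)\le\gamma$, so the maximum is attained. This proves Eq. (26).

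Since $\phi(\beta)\ge\sigma\ln\beta$, every affine majorant of $\phi$ has positive slope. Hence $\hat\phi(b)=\min_{\xi>0}[b\xi+L(\xi)]$, and the minimizers are the slopes of the supporting lines of $\hat\phi$ at $b$.

The minimizer is unique. Otherwise, $L$ would have slope $-b$ on an open interval, and the maximum in Eq. (26) would be attained at $\beta=b$ for every $\xi$ in that interval. The one-sided derivatives would then satisfy $\phi'_-(b)>\phi'_+(b)$, which contradicts the convexity of $\psi$. Thus $\hat\phi$ is differentiable.

The functions in Eq. (26) are convex in $\xi$, so they converge locally uniformly. By uniqueness, the minimizer $x_N/N$ in Eq. (5) tends to $\hat\phi'(b)$, and the minimum divided by $N$ tends to $\hat\phi(b)$. Equation (25) follows from $\kappa(s_N)=O(\ln N)$ and $U=s_NT-x_N$.

The BG free energy is therefore recovered exactly where $\hat\phi=\phi$. On an interval where $\hat\phi>\phi$, the envelope is affine. The limiting energy is then linear in $T$, with specific heat $\sigma$.

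Where $\psi$ is twice differentiable, $\beta^2\phi''=c_{\rm BG}-\sigma$, with $c_{\rm BG}$ the BG specific heat. Equivalence thus fails near every temperature at which $c_{\rm BG}>\sigma$. It also fails at every kink of $\psi$, that is, at every first-order transition. Conversely, if $\gamma=-\infty$, $\psi$ is twice differentiable, and $c_{\rm BG}\le\sigma$ everywhere, equivalence holds at all temperatures. The square-lattice Ising model has unbounded specific heat [17], so it violates the equivalence for every finite $\sigma$.

### 4.2. Oscillators with a common level spacing

We set $a_1=\dots=a_N=1$ and write $u(T)=1/(e^{1/T}-1)$, with $u(0)=0$.

**Result 6.** Let $q_N$ be allowed, and suppose that $N^{-1}\ln^+(1/\varepsilon_N)\to\gamma\in[0,\infty]$. Define $T_c\in[0,\infty]$ by
$$
\int_0^{1/T_c}\frac{h(y)}y\,dy=\gamma.\tag{27}
$$
Then
$$
\frac UN\to\begin{cases}u(T)&(T\le T_c),\\ u(T_c)+T-T_c&(T>T_c),\end{cases}
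\qquad
\frac CN\to\begin{cases}u'(T)&(T<T_c),\\ 1&(T>T_c).\end{cases}\tag{28}
$$

For $\gamma=0$, we have $T_c=\infty$, and the limit of the energy follows from Result 1.

For $0<\gamma<\infty$, we have $\sigma=1$. For $\beta>0$,
$$
\beta^{s_N-1}Z_N(\beta)=\beta^{\varepsilon_N-1}e^{N\phi(\beta)},\qquad 0\le\phi(\beta)=\ln\frac\beta{1-e^{-\beta}}\le\ln(1+\beta).
$$
The integral in Eq. (24) lies between $\delta^{\varepsilon_N}/\varepsilon_N$ and $e^{N\delta}\delta^{\varepsilon_N}/\varepsilon_N$. Thus Eq. (24) holds with the present $\gamma$.

The function $\phi$ is strictly concave for $\beta>0$, because $\beta^2\phi''=-h(\beta)$. Its tangent at $\beta$ has intercept $\phi-\beta\phi'=\int_0^\beta h(y)\,dy/y$. The envelope therefore follows the tangent from the point $(0,\gamma)$ up to $\beta=1/T_c$, and coincides with $\phi$ afterwards. Since $\phi'(1/T)=T-u(T)$, Result 5 gives the limit of the energy.

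For $\gamma=\infty$, we have $T_c=0$. For fixed $\xi>0$, the bounds on $\phi$ give $I_N(N\xi)\ge e^{-N\xi}/\varepsilon_N$ and $-I_N'(N\xi)\le e^{O(N)}$. Thus $-I_N'/I_N\to0$ at $x=N\xi$, and $x_N<N\xi$ for large $N$. Hence $U/N\to T$.

In all three cases, $U$ is convex in $T$ by Result 3. The derivative of $U/N$ therefore converges wherever the limit is differentiable. This completes the proof of Eq. (28).

Applying Result 6 to subsequences, we find that $U/N\to u(T)$ at every temperature if and only if
$$
\ln^+\frac1{\varepsilon_N}=o(N).\tag{29}
$$
Under this condition, Eqs. (19) and (20) also give the equivalence of the Rényi entropy and the heat capacity per oscillator.

## 5. Discussion and Conclusions

We compared the Tsallis-1 statistics with the BG statistics at the same equilibrium temperature. The self-consistent equation has a unique solution for every spectrum and every allowed $q$. For oscillators, the weak $q$ dependence observed in Ref. [7] was turned into explicit bounds for arbitrary $N$, frequencies, and temperature. For $q\ge(N+1)/(N+2)$, the total energy exceeds the BG value by at most $T$, the heat capacity differs by less than three, and the Rényi entropy differs by less than $\frac12\ln(N+1)+2$. The constant $K(\varepsilon)$ is optimal for every $\varepsilon$. We do not claim optimal constants for the heat capacity, although Result 6 shows that growth of order $\ln(1/\varepsilon)$ is unavoidable.

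The bounds also explain why the distribution depends strongly on $q$ while the energy does not. Take $N=20$, $q=0.96$, $a_j=a$, and $T=2a$, so that $s=24$ and $\varepsilon=4$. Equation (14) gives $U-U_{\rm BG}\le5a/24$, which is less than $0.7\%$ of $U_{\rm BG}$. Equation (20) gives $C>19$, and Eq. (22) then shows that the variance of the energy is more than five times the BG value. The $q$ dependence of the Tsallis entropy comes mainly from the exponential map in Eq. (1).

The equivalence found for the classical ideal gas [9] does not extend to all systems. With $q/(1-q)$ extensive, it fails whenever the BG specific heat exceeds $\sigma$. For identical oscillators, it fails only when $q$ is exponentially close to $N/(N+1)$. For $\varepsilon_N=e^{-\gamma N}$, the oscillators undergo a transition even though they do not interact. By Eq. (27), it occurs where the BG entropy per oscillator exceeds the classical value $1+\ln T$ by $\gamma$.

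The results also apply to the escort average with entropic parameter $q'=1/q>1$, through the known correspondence between the two formulations. Indeed, the norm equation and the Rényi entropy in Ref. [10] coincide with Eq. (3) for $s=1/(q'-1)$. The comparison made there at high temperature is thus extended to all temperatures. The Tsallis-1 statistics with $q>1$, where the distribution has a cutoff, is not covered by the present method.

## Appendix A. Derivations of the auxiliary inequalities

### A.1. Derivation of Eq. (12)

We use the classical method of counting sign changes [18]. Put $k=1/v$. The difference $\rho-g_k$ is orthogonal to all polynomials of degree at most two. The function $r=\ln(\rho/g_k)$ satisfies
$$
t^2r''(t)=k-\varepsilon-\Lambda(t).
$$
The right-hand side is strictly decreasing, so $r$ has at most three zeros by Rolle's theorem. If $\rho-g_k$ had at most two sign changes, a polynomial of degree at most two with the same signs would violate the orthogonality. Hence $r$ has exactly three zeros $t_1<t_2<t_3$, and it changes sign at each.

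It follows that $r''$ vanishes somewhere. This gives $0<k-\varepsilon<N$, which is the first inequality. Moreover, $r'$ has a zero in $(t_2,t_3)$ to the right of the zero of $r''$. Thus $r<0$ for $t>t_3$.

Suppose that $f'''>0$, and let $P$ be the quadratic polynomial interpolating $f$ at $t_1,t_2,t_3$. Then $f-P$ has the sign of $\prod_i(t-t_i)$, which is opposite to the sign of $\rho-g_k$. Therefore $\langle f\rangle<\int fg_k\,dt$. The choice $f=(t-1)^3$ has gamma average $2/k^2$. For $\varepsilon>1$, the choice $f=-1/t$ has gamma average $-k/(k-1)$. These give the remaining two inequalities.

### A.2. Derivation of the values of $K(\varepsilon)$

Let $\mu=(\ln F)'$ be the mean of $z$, so that $\mu'$ is its variance. Integration by parts and Laplace's method give
$$
\mu'=\varepsilon+\mu(m-\mu),\qquad \ln F(m)=\frac{m^2}2+(\varepsilon-1)\ln m+O(1)\quad(m\to\infty).\tag{A.1}
$$
The second relation implies $K\ge1$. For $\varepsilon\ge1$, the Brascamp–Lieb inequality gives $\mu'\le1$. Hence $K=1$.

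Let $\varepsilon<1$. If $K=1$, the function $\ln F-m^2/2$ would be concave. It tends to $-\infty$ only logarithmically, which is impossible for a concave function. Hence $K>1$.

Put $m_0=\sqrt{2\ln(1/\varepsilon)}$. Equation (A.1) gives $\mu'\le\varepsilon$ for $m\le0$, and $\mu'\le1+(m_0+4)^2/4$ for $0\le m\le m_0+4$. For $m\ge m_0+4$, we use
$$
\mu'\le\frac{\int_0^\infty(z-m)^2w\,dz}{\int_0^\infty w\,dz},\qquad w=z^{\varepsilon-1}e^{-(z-m)^2/2}.
$$
By convexity of $z^{\varepsilon-1}$, the denominator is at least $m^{\varepsilon-1}\int_{-m}^me^{-y^2/2}dy\ge2m^{\varepsilon-1}\ge2/m$. The contributions to the ratio are bounded as follows.

- The range $z\ge m/2$, where $z^{\varepsilon-1}\le2m^{\varepsilon-1}$, contributes at most $\sqrt{2\pi}$.
- The range $1\le z\le m/2$ contributes at most $\frac m2\int_{m/2}^\infty y^2e^{-y^2/2}dy\le\int_0^\infty y^3e^{-y^2/2}dy=2$.
- The range $z\le1$ contributes at most $m^3e^{-(m-1)^2/2}/(2\varepsilon)\le\frac12m^3e^{15/2-3m}<0.4$. Here we used $1/\varepsilon\le e^{(m-4)^2/2}$ and $m\ge4$.

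The sum is less than $5\le1+(m_0+4)^2/4$. This proves Eq. (16).

For small $\varepsilon$ and $m=m_0-1$, we have $F\ge1/\varepsilon$ and $F'\le\sqrt{2\pi}(m+2)e^{m^2/2}$. Hence
$$
\mu(m_0-1)\le\sqrt{2\pi}\,(m_0+1)\,e^{1/2-m_0}<\frac{m_0-1}2 .
$$
By the second relation in Eq. (A.1), $\mu>m/2$ at some larger $m$. Thus $\mu=m/2$ at some $m>m_0-1$, where $\mu'=\varepsilon+m^2/4$. This gives $K>(m_0-1)^2/4$. Together with Eq. (16), it proves $K\sim\frac12\ln(1/\varepsilon)$.

### A.3. Derivation of Eq. (21)

We write $G(y)=y^2/h(y)=y^2+1/Q(y)$, where
$$
Q(y)=\sum_{n\ge0}c_ny^{2n}=\frac13\int_0^1(1-\tau)^3\cosh(\tau y)\,d\tau,\qquad c_n=\frac2{(2n+4)!}.
$$
The Cauchy–Schwarz inequality gives $Q'^2\le QQ''$, and hence $(1/Q)''\le Q''/Q^2$.

For $0\le k\le n$, we have $c_kc_{n-k}\ge c_0c_n$, because $\binom{2n+8}{2k+4}\ge\binom{2n+8}4$. The coefficient of $y^{2n}$ in $2Q^2$ is therefore at least $(n+1)c_n/6$. The corresponding coefficient in $Q''$ is
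$$
\frac{(2n+2)(2n+1)}{(2n+6)(2n+5)}\,c_n\le\frac{n+1}6\,c_n,
$$
where the inequality reduces to $4n^2-2n+18\ge0$. Thus $Q''\le2Q^2$ and $G''\le4$.

Taylor's theorem, $\langle t\rangle=1$, and $y^2<G(y)$ now give
$$
\langle G(yt)\rangle\le G(y)+2y^2v<(1+2v)\,G(y).
$$
Put $y_j=a_j/T$, $w_0=c/(c+\lambda)$, and $w_j=h(y_j)/(c+\lambda)$. These weights sum to one. The inequality between the harmonic and arithmetic means gives
$$
\frac{(c+\lambda)t^2}{c+\Lambda(t)}\le w_0t^2+\sum_{j=1}^Nw_j\frac{G(y_jt)}{G(y_j)}.
$$
Averaging with $\langle t^2\rangle=1+v$ proves Eq. (21).

### A.4. Derivation of the upper bound on the heat capacity for $\varepsilon<1$

Since $C<N$, we always have $C-C_{\rm BG}<\lambda$. It remains to treat $\lambda\ge\max\{300,16\ln(1/\varepsilon)\}$.

Integrating Eq. (10) gives $W(t)\ge\lambda/8-1$ for $t\le1/2$, and $W(t)\le3/2$ for $1\le t\le1+\lambda^{-1/2}$. The probability $\eta$ of $t<1/2$ therefore satisfies
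$$
\eta\le\frac{\varepsilon^{-1}e^{1-\lambda/8}}{\frac12\lambda^{-1/2}e^{-3/2}}\le25\sqrt\lambda\,e^{-\lambda/16}\le\lambda^{-2}.
$$

For $t\ge1/2$, we have $\Lambda(t)\ge\lambda/4$, so $\varepsilon-1+\Lambda\ge(1-4/\lambda)\Lambda$. Let $m_+$ and $v_+$ be the mean and the variance conditional on $t\ge1/2$. The Brascamp–Lieb inequality on this interval and Eq. (21) with $c=0$ give $(1-\eta)v_+\le(1+2v)/(\lambda-4)$. Since $1/2\le m_+\le1/(1-\eta)$,
$$
v\le\langle(t-m_+)^2\rangle\le\frac{1+2v}{\lambda-4}+\frac2{\lambda^2}.
$$
Hence $1/v\ge(\lambda-6)/(1+2/\lambda)\ge\lambda-8$. This gives $C-C_{\rm BG}<9$ and completes the proof of Eq. (20).
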